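\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\F}{\mathbb F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Locally homogeneous ovoids of dual polar spaces]
{Ovoids of $DQ^-(7,q)$ and $DQ^-(9,q)$ are never locally homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Schmidt and Wei\ss{} conjectured that, apart from spreads, the only nontrivial Steiner systems of generators in finite classical polar spaces are the two halves of a hyperbolic quadric. Two of the open cases are the ovoids of the dual polar spaces $DQ^-(7,q)$ and $DQ^-(9,q)$. Such an ovoid induces a family of spreads of $Q^-(5,q)$, and we determine the mean number of triples of lines on a common regulus in these spreads. It is never an integer. Hence, for every $q$, the induced spreads cannot all be isomorphic. They also cannot all be locally Hermitian. The conjecture itself remains open.
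\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal Q$ be a finite classical polar space of rank $r$. All dimensions below are vector space dimensions. A set $S$ of generators of $\mathcal Q$, whose members are called \emph{blocks}, is a \emph{$t$-Steiner system} if every $t$-dimensional subspace of $\mathcal Q$ lies in exactly one block. The case $t=1$ is that of spreads, and an $(r-1)$-Steiner system is the same as an ovoid of the dual polar space. We study $(r-1)$-Steiner systems in the elliptic quadrics $Q^-(2r+1,q)$.

Ovoids of dual polar spaces arose in the classification of uniform hyperplanes by Pasini and Shpectorov \cite{PS}. Cooperstein and Pasini \cite{CP} showed by counting that $DW(5,q)$ has none. Schmidt and Wei\ss{} \cite{SW} excluded most $t$-Steiner systems with $1<t<r$, and conjectured that the only examples are the two classes of generators of a hyperbolic quadric. Xu, Feng and Yu \cite{XFY} have recently excluded further families, among them the $(r-1)$-Steiner systems in $Q^-(2r+1,q)$ with $r\ge5$. For this family they use a vanishing Krein parameter, through a theorem of Bamberg and Lansdown \cite{BL}. That parameter is positive for $r=3$ and $r=4$. According to \cite[Theorem 1.2]{XFY}, which takes the small cases from \cite{SW} and \cite{KSW}, both of these ranks are open for every $q\ge4$.

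Let $S$ be an $(r-1)$-Steiner system in $Q^-(2r+1,q)$, and let $T$ be a totally singular subspace of dimension $r-2$. Then
\[
        S_T=\{B/T: B\in S,\ T\subseteq B\}
\]
is a spread of the quadric $Q^-(5,q)$ in $T^\perp/T$, called a \emph{derived spread} of $S$. We call $S$ \emph{locally homogeneous} if its derived spreads are all isomorphic. No assumption is made on the automorphisms of $S$.

A \emph{regulus} of $Q^-(5,q)$ is one of the two rulings of a section $Q^+(3,q)$. Two disjoint lines of $Q^-(5,q)$ lie in a unique regulus. A spread is \emph{locally Hermitian} if it is the union of $q^2$ reguli through a common line. For a spread $\Sigma$, let $\tau(\Sigma)$ be the number of $3$-subsets of $\Sigma$ that are contained in a regulus.

The quadric $Q^-(5,q)$ has a great many spreads, and they have not been classified, so the possible derived spreads cannot be examined one at a time. Our main theorem needs no such classification.

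\begin{Theorem}\label{main}
Let $q$ be a prime power, let $r\in\{3,4\}$, and let $S$ be an $(r-1)$-Steiner system in $Q^-(2r+1,q)$. As $T$ ranges over the totally singular subspaces of dimension $r-2$, the mean value of $\tau(S_T)$ is
\[
        \kappa=\frac{q^3(q-1)(q^3+1)}{6(q^2+q+1)}.
\]
Moreover:
\begin{enumerate}
\item[(a)] $S$ is not locally homogeneous;
\item[(b)] some derived spread contains at most $(q-1)^2$ reguli;
\item[(c)] the proportion of subspaces $T$ for which $S_T$ is not locally Hermitian is at least $2q/(q^2+q+1)$.
\end{enumerate}
\end{Theorem}

Thus these two cases of the conjecture hold, for all $q$, for locally homogeneous systems. They also hold for systems in which each derived spread is locally Hermitian or is a disjoint union of reguli, since such spreads contain at least $q^2-q+1$ reguli. This falls short of the full conjecture: we do not exclude systems in which $\tau(S_T)$ varies with $T$ and has mean $\kappa$.

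The proof studies the blocks inside a Klein quadric $Q^+(5,q)\subset Q^-(7,q)$. Their number is constant, so the third moment of their distribution between the two classes of planes is determined by the second. Both moments count configurations of blocks, and comparing them gives $\kappa$.

\subsection*{Declaration of the use of AI}
This paper was written by an AI system. The proof of Theorem \ref{main} uses no computer calculation.

\section{Hyperbolic sections and elementary counts}

In this section and the next, $V=\F_q^8$ carries a nonsingular quadratic form of minus type, and $S$ is a $2$-Steiner system in the associated quadric $Q^-(7,q)$. The words \emph{point}, \emph{line} and \emph{plane} refer to totally singular subspaces of dimensions $1$, $2$ and $3$. There are $(q^2+q+1)(q^4+1)$ points.

We use two facts repeatedly. Distinct blocks are either disjoint or meet in a point. Also, since planes are maximal totally singular subspaces, a point orthogonal to a plane lies in that plane.

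\begin{Definition}
A \emph{triangle} is a triple of distinct blocks which meet pairwise but have no common point. A triple of distinct blocks is \emph{coregular} if the blocks have a common point and span a subspace of dimension $5$. A \emph{hyperbolic section} is a $6$-dimensional subspace of $V$ on which the form is nonsingular and of plus type.
\end{Definition}

Three pairwise disjoint lines of $Q^-(5,q)$ lie in a regulus precisely when they span a subspace of dimension $4$. So three blocks through a point $P$ are coregular precisely when their images in $S_P$ lie in a regulus. The number of unordered coregular triples is therefore
\begin{equation}\label{eq:M}
        M=\sum_P\tau(S_P),
\end{equation}
where $P$ ranges over all points.

\begin{Lemma}\label{lem:counts}
The system $S$ has $N=(q^3+1)(q^4+1)$ blocks. Each block meets
\[
        k=q^3(q^2+q+1)
\]
other blocks and is disjoint from $k'=q^7-q^5$ blocks. Two distinct blocks that meet lie in exactly $q^2(q+1)$ triangles.
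\end{Lemma}

\begin{proof}
A spread of $Q^-(5,q)$ has $q^3+1$ lines, so every point lies in $q^3+1$ blocks. Since a block has $q^2+q+1$ points, this gives $N$ and $k$. Then $k'=N-1-k=q^7-q^5$.

Let $A$ and $B$ be blocks meeting in a point $P$. A block $C$ completing a triangle determines orthogonal points $X=A\cap C$ and $Y=B\cap C$, both different from $P$.

Conversely, let $X\subseteq A$ and $Y\subseteq B$ be orthogonal points different from $P$. The line $X+Y$ lies in a unique block $C$, and $C\ne A,B$ because $Y\not\subseteq A$ and $X\not\subseteq B$. If $C$ contained $P$, it would share the line $P+X$ with $A$. Hence $C$ completes a triangle.

There are $q^2+q$ choices for $X$. For each of them, $X^\perp\cap B$ is a line through $P$, which leaves $q$ choices for $Y$.
\end{proof}

The planes of a hyperbolic section fall into two classes. Distinct planes of the same class meet in a point, while planes of different classes are disjoint or meet in a line. Consequently, \emph{two blocks in a hyperbolic section meet if and only if they belong to the same class}.

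\begin{Lemma}\label{lem:sections}
The number of hyperbolic sections containing a given configuration of distinct blocks is as shown in Table \ref{tab:sections}.
\end{Lemma}

\begin{table}[ht]
\centering
\begin{tabular}{lc}
\toprule
Configuration & Hyperbolic sections\\
\midrule
two disjoint blocks & $1$\\
two blocks that meet & $q^2$\\
a triangle & $1$\\
a coregular triple & $q^2$\\
any other triple with a common point & $0$\\
\bottomrule
\end{tabular}\smallskip
\caption{Hyperbolic sections through two or three blocks.}
\label{tab:sections}
\end{table}

\begin{proof}
For any planes $A$ and $B$ we have $A\cap B^\perp=A\cap B$. So if $A$ and $B$ are disjoint, the bilinear form pairs them perfectly, and $A+B$ is a hyperbolic section. This is the first row.

Suppose now that $A\cap B=P$ is a point. Choose complements $A_0$ and $B_0$ to $P$ in $A$ and $B$. They are paired perfectly, so $W=A_0+B_0$ is nonsingular of dimension $4$ and plus type, and $A+B=P\perp W$. The space $W^\perp$ has dimension $4$ and minus type. It has $q^2+1$ points, no two of them orthogonal, and $P$ is one of them.

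A $6$-dimensional subspace containing $A+B$ has the form $W\perp L$, where $P\subset L\subset W^\perp$ and $\dim L=2$. It is a hyperbolic section if and only if $L\not\subseteq P^\perp$, that is, if and only if $L$ joins $P$ to one of the other $q^2$ points of $W^\perp$. Different points give different subspaces $L$, so the second row follows. We have also shown that a $6$-dimensional subspace containing $A+B$ is a hyperbolic section exactly when it is not contained in $P^\perp$.

Let $C$ complete $A$ and $B$ to a triangle. Then $C$ meets $A+B$ in at least a line. Since $P\not\subseteq C$, we have $C\not\subseteq P^\perp$, whereas $A+B\subseteq P^\perp$. Thus $A+B+C$ has dimension $6$ and is a hyperbolic section, which gives the third row.

Finally, let $C$ be a third block through $P$, and let $U$ be a hyperbolic section containing $A+B$. The subspace $U\cap P^\perp$ has dimension $5$, so it equals $A+B$. As $C\subseteq P^\perp$, the section $U$ contains $C$ if and only if $C\subseteq A+B$. This proves the last two rows.
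\end{proof}

\begin{Proposition}\label{prop:constant}
Every hyperbolic section contains exactly $2q+2$ blocks.
\end{Proposition}

\begin{proof}
Let $U$ be a hyperbolic section, and let $x_i$ be the number of blocks meeting $U$ in dimension $i$. Since $U$ has codimension $2$, we have $x_0=0$. The Klein quadric has $(q^2+1)(q^2+q+1)$ points and $(q+1)(q^2+1)(q^2+q+1)$ lines. Counting the blocks, their incidences with points of $U$, and their incidences with lines of $U$, we obtain
\begin{align*}
        x_1+x_2+x_3&=(q^3+1)(q^4+1),\\
        x_1+(q+1)x_2+(q^2+q+1)x_3&=(q^3+1)(q^2+1)(q^2+q+1),\\
        x_2+(q^2+q+1)x_3&=(q+1)(q^2+1)(q^2+q+1).
\end{align*}
Subtracting the first equation from the second and dividing by $q$ gives
\[
        x_2+(q+1)x_3=(q^3+1)(q+1)^2.
\]
Subtracting this from the third equation leaves
\[
        q^2x_3=(q+1)\bigl((q^2+1)(q^2+q+1)-(q^3+1)(q+1)\bigr)=2q^2(q+1).\qedhere
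\]
\end{proof}

\section{The number of coregular triples}

Proposition \ref{prop:constant} does not say how the blocks of a hyperbolic section divide between the two classes of planes. We can nevertheless compute $M$, because a symmetric cubic polynomial in two variables has degree at most two once their sum is fixed. Write $(a)_2=a(a-1)$ and $(a)_3=a(a-1)(a-2)$.

\begin{Lemma}\label{lem:identity}
For all integers $a$ and $b$,
\[
        (a)_3+(b)_3=(a+b-2)\bigl((a)_2+(b)_2-ab\bigr).
\]
\end{Lemma}

\begin{proof}
We have $(a)_3=(a+b-2)(a)_2-ab(a-1)$. Add to this the same equation with $a$ and $b$ interchanged.
\end{proof}

\begin{Theorem}\label{thm:count}
A $2$-Steiner system in $Q^-(7,q)$ has exactly
\[
        M=\frac{q^3(q-1)(q^3+1)(q^4+1)}{6}
\]
coregular triples.
\end{Theorem}

\begin{proof}
For each hyperbolic section $U$, let $a_U$ and $b_U$ be the numbers of blocks in its two classes of planes, taken in either order. All sums below range over the hyperbolic sections.

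The section $U$ contains $2a_Ub_U$ ordered pairs of disjoint blocks, and $(a_U)_2+(b_U)_2$ ordered pairs of distinct blocks that meet. By Lemmas \ref{lem:counts} and \ref{lem:sections},
\begin{equation}\label{eq:pairs}
        \sum_U 2a_Ub_U=Nk',
        \qquad
        \sum_U\bigl((a_U)_2+(b_U)_2\bigr)=q^2Nk.
\end{equation}

Similarly, $U$ contains $(a_U)_3+(b_U)_3$ ordered triples of distinct blocks that meet pairwise. Such a triple is either a triangle or has a common point. In all, $S$ has $Nkq^2(q+1)$ ordered triangles and $6M$ ordered coregular triples. The last three rows of Table \ref{tab:sections} therefore give
\begin{equation}\label{eq:triples}
        \sum_U\bigl((a_U)_3+(b_U)_3\bigr)=q^2(q+1)Nk+6q^2M.
\end{equation}

By Proposition \ref{prop:constant}, $a_U+b_U-2=2q$ for every $U$. Summing Lemma \ref{lem:identity} over $U$, and substituting \eqref{eq:pairs} and \eqref{eq:triples}, we find that
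\[
        q^2(q+1)Nk+6q^2M=2q^3Nk-qNk'.
\]
Hence
\[
        6q^2M=N\bigl(q^2(q-1)k-qk'\bigr)
        =N\bigl((q^8-q^5)-(q^8-q^6)\bigr)
        =Nq^5(q-1),
\]
which is the stated value of $M$.
\end{proof}

\section{The proof of Theorem \ref{main}}

We first record two arithmetic properties of $\kappa$.

\begin{Lemma}\label{lem:arithmetic}
For every integer $q\ge2$, the number $\kappa$ is not an integer, and
\[
        \frac{\kappa}{\binom{q+1}{3}}
        =\frac{q^2(q^2-q+1)}{q^2+q+1}
        =(q-1)^2+1-\frac{2}{q^2+q+1}.
\]
\end{Lemma}

\begin{proof}
Modulo $q^2+q+1$ we have $q^3\equiv1$, and so
\[
        q^3(q-1)(q^3+1)\equiv 2(q-1)\pmod{q^2+q+1}.
\]
Since $0<2(q-1)<q^2+q+1$, not even $6\kappa$ is an integer. The two equalities follow from $q^3+1=(q+1)(q^2-q+1)$ and
\[
        (q^2+q+1)(q^2-2q+2)=q^2(q^2-q+1)+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $r=3$. There are $(q^2+q+1)(q^4+1)$ points, so \eqref{eq:M} and Theorem \ref{thm:count} show that the mean of $\tau(S_P)$ is $\kappa$.

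Now let $r=4$. For a point $P$, the quotients $B/P$ of the blocks through $P$ form a $2$-Steiner system in the quadric $Q^-(7,q)$ of $P^\perp/P$. Its derived spreads are the spreads $S_T$ with $T$ a line through $P$. By the case $r=3$, the mean of $\tau(S_T)$ over these lines is $\kappa$. Every line has $q+1$ points, so summing over $P$ shows that the mean over all lines is also $\kappa$.

If $S$ were locally homogeneous, then $\tau(S_T)$ would be an integer independent of $T$, and hence equal to $\kappa$. This contradicts Lemma \ref{lem:arithmetic} and proves (a).

Let $\rho_T$ be the number of reguli contained in $S_T$. Distinct reguli share at most one line, so $\tau(S_T)\ge\binom{q+1}{3}\rho_T$. By Lemma \ref{lem:arithmetic}, the mean $\bar\rho$ of the integers $\rho_T$ satisfies
\[
        \bar\rho\le\frac{q^2(q^2-q+1)}{q^2+q+1}<(q-1)^2+1.
\]
This proves (b).

Finally, let $\theta$ be the proportion of subspaces $T$ for which $S_T$ is locally Hermitian. Each of these has $\rho_T\ge q^2$, so $\theta q^2\le\bar\rho$. Therefore
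\[
        1-\theta\ge 1-\frac{q^2-q+1}{q^2+q+1}=\frac{2q}{q^2+q+1},
\]
which is (c).
\end{proof}

\begin{Remark}
Up to isomorphism, $Q^-(5,2)$ has two spreads. They are dual to the plane ovoids and the tripods of the generalised quadrangle of order $(4,2)$ \cite{BW}, and they contain $12$ and $3$ reguli respectively. Part (b) therefore recovers the known nonexistence for $q=2$.
\end{Remark}

\end{document}
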